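# Beyond second order: a complete stress test and a universality theorem for circle packings with flexible radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Zhang gave first- and second-order stress tests that are sufficient for the rigidity of a circle packing with constrained radii. They asked whether these tests are also necessary for simple triangulated packings. We extend them to a necessary and sufficient test of order $2^{O(n)}$ for $n$ disks, and show that exponential order is needed even for simple triangulated packings. We then prove that these packings realize every system of polynomial equations to any prescribed order. It follows that their local, global and second-order rigidity problems are $\forall\mathbb R$-complete. We answer three of the four questions of Connelly and Zhang, all negatively.

## 1. Introduction

### Setting

We follow [CZ]. A *packing* $p\in\mathbb R^{3n}$ of a graph with $n$ vertices and at least one edge consists of centres $p_i$ and radii $r_i>0$ with $|p_i-p_j|=r_i+r_j$ on every edge. The disks are divided into four classes:

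- $V^+$, whose radii may not decrease;
- $V^-$, whose radii may not increase;
- $V^=$, whose radii are fixed (*pinned* disks; their centres may move);
- $V^0$, which are *free*.

A packing that obeys these constraints relative to $p$ is *admissible*. The packing $p$ is *rigid* if every admissible packing near $p$ is congruent to $p$.

A packing is *triangulated* if its graph triangulates a closed disk. We then fix the orientation: all faces are positively oriented and all interior angle sums are $2\pi$. In a face with radii $x,y,z$, the angle at the first disk is
$$\alpha(x;y,z)=2\arcsin\sqrt{\frac{y}{x+y}\cdot\frac{z}{x+z}},\qquad \partial_x\alpha<0<\partial_y\alpha,\ \partial_z\alpha. \tag{1}$$
Up to congruence, a triangulated packing is therefore a radius vector that satisfies the angle equations. It is *globally rigid* if no other radius vector is admissible.

A triangulated packing is *simple* if its interior vertices form a connected graph and every boundary vertex has an interior neighbour. It is *embedded* if nonadjacent disks are disjoint. We call a simple, embedded, triangulated packing *good*. As in [CZ], competing packings need not be embedded.

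### Previous results

Connelly and Zhang [CZ, §3 and §6] characterized first- and second-order rigidity by equilibrium stresses, adapting the tensegrity theorems of [RW, CW]. Both properties imply rigidity. They observed no triangulated exception to their tests, suggested that global rigidity might be easier for simple triangulated packings, and asked the following about such packings.

- **Question 8.1.** Is every local maximum of $q=r_{\min}/r_{\max}$ a global maximum?
- **Question 8.2.** Does rigidity imply first- or second-order rigidity?
- **Question 8.3.** At a local maximum of $\sum r_i$ subject to all $r_i\le1$, are there at least as many unit disks as boundary disks?

Zhang [Z] recently proved their conjecture on the optimal ratio $0.651\ldots$ for packings of the whole plane, using interval computations. I know of no earlier answer to the three questions.

The boundary radii of a triangulated packing determine it [CS, BSW]. The tangency equations of an embedded packing have independent gradients [CGT]. For bar frameworks, higher-order rigidity is developed in [CSe, GHT].

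Rigidity is known to be $\forall\mathbb R$-complete for linkages [S], noncrossing linkages [A+] and penny graphs [LS]. Here $\forall\mathbb R\supseteq\mathrm{coNP}$ is the class of problems reducible to the universal theory of the reals. Those constructions use mechanisms with fixed edge lengths, and a triangulated disk has no such mechanism.

### New results

Write $p_i(z)$ and $r_i(z)$ for the components of $z\in\mathbb R^{3n}$, and put
$$B_{ij}(z,w)=(p_i(z)-p_j(z))\cdot(p_i(w)-p_j(w))-(r_i(z)+r_j(z))(r_i(w)+r_j(w)).$$
To remove congruences, fix an edge $12$. Let $Z$ be the space of displacements that fix the first centre and keep the second on the line $p_1p_2$.

A *$k$-flex* is a polynomial $z(t)=z_1t+\dots+z_kt^k$ with coefficients in $Z$ such that

- $B_{ij}(p+z(t),p+z(t))=O(t^{k+1})$ on every edge, and
- the radii of $p+z(t)$ obey the constraints for small $t>0$.

First-order rigidity says that there is no nonzero $1$-flex. Second-order rigidity says that there is no $2$-flex with $z_1\ne0$.

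Call $i\in V^\pm$ *active* if $r_i(z(t))\equiv0$. For a stress $\omega=(\omega_{ij})$ put $\omega_i=\sum_j\omega_{ij}(r_i+r_j)$. We say that $\omega$ *blocks* $z$ if:

- $\sum_j\omega_{ij}(p_i-p_j)=0$ for every $i$;
- $\omega_i\ge0$ on active disks of $V^-$, $\omega_i\le0$ on active disks of $V^+$, and $\omega_i=0$ on all other unpinned disks;
- $\sum_{ij}\omega_{ij}\beta_{ij}>0$, where $\beta_{ij}=\sum_{a=1}^kB_{ij}(z_a,z_{k+1-a})$.

**Theorem 1 (complete stress test).**

(a) For every $k\ge1$, a $k$-flex either extends to a $(k+1)$-flex or is blocked by a stress, and not both.

(b) There is an absolute constant $C$ such that, with $J=C^n$, a packing of $n$ disks is rigid if and only if no nonzero $J$-flex extends to a $J^2$-flex. Equivalently, every sequence of extensions of a nonzero $J$-flex is blocked before order $J^2$.

(c) Exponential order is necessary. For every $m$ there is a globally rigid good packing with $O(m)$ disks, all pinned or free, that has a $(2^m-1)$-flex with $z_1\neq0$.

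The case $k=1$ of (a) is the second-order theorem of [CZ]. Parts (a) and (b) follow from Farkas' lemma and known effective bounds in real algebraic geometry. Part (c) with $m=2$ answers Question 8.2.

The main construction is the next theorem. The *deviation* of a disk $v$ is its relative change of curvature, $\xi_v=r_v(p)/r_v-1$.

**Theorem 2 (universality).** Let $k\ge1$, and let $F_1,\dots,F_m\in\mathbb R[x_1,\dots,x_d]$ vanish at $0$. There are a number $\Omega>0$ and a good packing $p$, with some pinned disks, $d$ input disks, and output disks $o_1,\dots,o_m$, such that:

(i) The radii of the pinned and input disks determine the packing. Near $p$ they are analytic coordinates on the space of packings.

(ii) If the pins are respected and the inputs have deviations $\Omega x_1,\dots,\Omega x_d$, then
$$\xi_{o_a}=F_a(x)+O(|x|^{k+1})\qquad(1\le a\le m).$$

For fixed $k$ and rational $F_a$, the packing can be computed in polynomial time, and its radii are algebraic numbers of bounded degree.

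For example, take $F_1=x_1^2-x_2^3$ and $k=3$, and pin the output. The resulting packing is not rigid, yet it has no $3$-flex with $z_1\ne0$. So Theorem 1(b) must allow flexes with $z_1=0$, as for the cusp mechanisms of [CSe].

**Theorem 3 (complexity).** For triangulated packings with algebraic radii, given by minimal polynomials and isolating intervals, each of rigidity, global rigidity and second-order rigidity is $\forall\mathbb R$-complete. Hardness holds for good packings in which every disk is pinned or free.

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no system of polynomial-size certificates, checkable in polynomial time, covers all rigid good packings.

**Theorem 4 (extremal problems).** Questions 8.1 and 8.3 have negative answers, with good packings as counterexamples.

Theorem 2 prescribes Taylor polynomials, not exact functions. We do not address Question 8.4 of [CZ], on generic radii.

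## 2. Proof of Theorem 1(a) and (b)

**(a)** Let $K\subset\mathbb R^{3n}$ be the cone of vectors $w$ with $r_i(w)=0$ on $V^=$ and $\pm r_i(w)\ge0$ on active disks of $V^\pm$. Put $(Rw)_{ij}=B_{ij}(p,w)$.

The polynomial $z+wt^{k+1}$ is a $(k+1)$-flex exactly when $w\in K\cap Z$ and $2Rw=-\beta$. Adding an infinitesimal congruence moves any $w$ into $Z$ without changing $Rw$ or the radii. So $z$ extends if and only if $-\beta$ lies in the polyhedral cone $R(K)$.

By Farkas' lemma, this fails if and only if some $\omega$ satisfies $\omega\cdot\beta>0$ and $\omega\cdot Rw\ge0$ for all $w\in K$. Since
$$\omega\cdot Rw=\sum_ip_i(w)\cdot\sum_j\omega_{ij}(p_i-p_j)-\sum_i\omega_i\,r_i(w),$$
these are exactly the blocking conditions.

**(b)** We use two published results.

- [G] If a real polynomial $E$ of degree $D$ in $N$ variables has an isolated zero at $0$, then $|E(x)|\ge c|x|^{(D-1)^N+1}$ near $0$, for some $c>0$.
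- [BR] If $0$ is in the closure of a semialgebraic set in $\mathbb R^N$ defined by polynomials of degree at most $D$, then some semialgebraic path from $0$ enters the set and has Zariski closure of degree at most $O(D)^{4N+3}$.

Suppose $p$ is not rigid. Apply [BR] to the set of nonzero admissible displacements in $Z$. For a suitable integer $C\ge81$, the path lies on an algebraic curve of degree at most $J=C^n$. Its Puiseux parametrization is an analytic path $z(t)$ whose order of vanishing is at most the multiplicity of the curve at $0$, hence at most $J$. Truncating $z(t)$ gives a nonzero $J$-flex that extends to every order.

Suppose $p$ is rigid. Then the quartic
$$E(z,w)=\sum_{ij}B_{ij}(p+z,p+z)^2+\sum_{V^=}r_i(z)^2+\sum_{V^\pm}(r_i(z)\mp w_i^2)^2,\qquad z\in Z,$$
has an isolated zero at $0$ and at most $4n$ variables. Let $z(t)$ be a $J^2$-flex vanishing to order $j\le J$, and put $w_i=|r_i(z(t))|^{1/2}$. Then $E=O(t^{2J^2+2})$ as $t\downarrow0$. By [G],
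$$2J^2+2\le j(81^n+1)\le2J^2,$$
a contradiction. ∎

## 3. Collars and squarers

Consider a face with curvatures $A_1,A_2,A_3$. A *chain* in this face is a sequence of disks in its interstice, each tangent to the first two disks of the face and to its predecessor. The predecessor of the first is the third disk of the face. By Descartes' theorem, the $j$th disk of the chain has curvature
$$j^2(A_1+A_2)+2j\sqrt{A_1A_2+A_2A_3+A_3A_1}+A_3. \tag{2}$$
Since boundary radii determine interior radii, (2) holds in every packing of the subdivided triangulation. Inserting disks into a face does not change the other angle equations.

**Lemma 5 (collar).** Every embedded triangulated packing extends to a good packing by adding pinned and free disks, with the following properties.

- The old radii and the new pinned radii determine the new free radii.
- Every nearby packing of the old triangulation, together with nearby values of the new pinned radii, extends analytically.
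- If the old radii lie in $[\eta,1]$ and nonadjacent disks are at least $\eta$ apart, then $O_\eta(1)$ disks are added per boundary disk.

*Proof.* On the outer side of each boundary edge put a pinned disk of radius $\varepsilon$, called an *ear*, tangent to both ends. For small $\varepsilon$ it meets no other disk.

On each old boundary disk $v$ consider the closed outer arc between its two ears. These arcs are pairwise disjoint, and the arc on $v$ meets no disks except $v$ and those two ears. Join the two ears by $N$ equal, consecutively tangent *petals* along this arc. By (1), exactly one petal radius makes the angle sum at $v$ equal to $2\pi$, and this radius is $O(1/N)$.

For large $N$ the petals stay close to their arcs, so the packing is embedded. Its interior disks are exactly the old disks, so it is simple. By compactness, $\varepsilon$ and $N$ can be chosen in terms of $\eta$.

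Pin all but one petal on each arc. The remaining petal occurs in just one angle equation, the one at $v$, and with positive derivative. Monotonicity and the implicit function theorem give the first two properties. ∎

A *squarer* is a face of unit disks $a,a',c$ containing a chain of two pinned disks tangent to $a$ and $a'$. We call $a$ its input and $c$ its output.

**Lemma 6.** Let $x,x',y$ be the deviations of $a,a',c$ in an admissible packing of a squarer, and let $S=12+6\sqrt3$. Then for some $\delta$,
$$x=\frac\delta2+\frac{\delta^2}{4S},\qquad x'=-\frac\delta2+\frac{\delta^2}{4S},\qquad y=\frac{\delta^2}{S}.$$
Every sufficiently small $\delta$ occurs. Moreover,
$$0\le y\le\min(x^2/3,\ 2.4),\qquad |x|,|x'|\le5\sqrt y. \tag{3}$$

*Proof.* Put $\sigma=x+x'$ and $\delta=x-x'$. Let $\kappa$ be the square root in (2), so that
$$\kappa^2=3+2\sigma+2y+\sigma y+(\sigma^2-\delta^2)/4.$$
The two pins say that $j^2\sigma+2j(\kappa-\sqrt3)+y=0$ for $j=1,2$. Equivalently, $y=2\sigma$ and $\kappa=\sqrt3-3y/4$. Substituting gives $\delta^2=Sy$, and the parametrization follows. These steps are reversible for small $\delta$.

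Since $\kappa>0$, we have $y<4/\sqrt3<2.4$. As $22<S<23$, this gives $|\delta|<8$. Hence both $|x|$ and $|x'|$ lie between $0.4|\delta|$ and $|\delta|$, which implies (3). ∎

A *squaring strip* of length $m$ consists of two rows of the hexagonal packing of unit disks. The lower row is $a_0,\dots,a_m$. The upper row is $a'_0,\dots,a'_{m-1}$, with $a'_t$ tangent to $a_t$ and $a_{t+1}$. Each face $(a_t,a'_t,a_{t+1})$ is made a squarer with input $a_t$ and output $a_{t+1}$.

By (3), every admissible packing of the strip satisfies
$$0\le\xi_{a_m}\le3\cdot0.8^{\,2^{m-1}}. \tag{4}$$
Near the original packing, the admissible packings form an analytic curve with parameter $t=\xi_{a_0}$. On this curve $\xi_{a_m}\sim ct^{2^m}$ with $c>0$.

**Proof of Theorem 1(c).** Add a collar to the strip and pin $a_m$. By (3), applied backwards along the strip, all deviations in the strip vanish. By Lemma 5 the packing is globally rigid. The curve above satisfies every condition except the last pin, which it violates only at order $2^m$. Its truncation is the required flex. ∎

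## 4. Realizing functions of one variable

Let $ab$ be a boundary edge between two equal disks, scaled to have radius $1$. Let $\kappa>1$. A *link* on $ab$ consists of:

- a pinned ear $W$ of curvature $(\kappa^2-1)/2$ on the outer side of $ab$;
- a chain of two disks in the face $(a,W,b)$, tangent to $a$ and $W$, with the first free and the second pinned.

As $\kappa\to\infty$, the link shrinks to the point of tangency of $a$ and $b$. By (2), it imposes a single relation on $x=\xi_a$ and $y=\xi_b$:
$$4x+y+4\sqrt{\kappa^2+\tfrac12(\kappa^2+1)(x+y)+xy}=4\kappa.$$
The left side is strictly increasing in each variable, so each of $x,y$ determines the other. Squaring gives
$$Q(y-\lambda x)=(x-y/4)^2,\qquad Q=\frac{\kappa^2+\kappa+1}2,\qquad \lambda=-1-\frac{3\kappa}{\kappa^2+\kappa+1}.$$
With $e=1-\lambda/4$, the solution near $0$ is
$$y=\phi_\kappa(x)=\lambda x+\frac{e^2}{Q}x^2-\frac{e^3}{2Q^2}x^3+\cdots. \tag{5}$$
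The mirror-image link imposes $y=\phi_\kappa^{-1}(x)$.

**Lemma 7.** Let $I\subset(1,\infty)$ be a nondegenerate compact interval with rational endpoints. Every polynomial $g=a_1x+\dots+a_kx^k$ with $a_1\ne0$ agrees to order $k$ with a composition of maps $\phi_\kappa^{\pm1}$, $\kappa\in I$.

For fixed $k$ and $I$, and coefficients in a fixed real number field, such a composition can be found in polynomial time, with parameters that are algebraic of bounded degree.

*Proof.* Let $\Gamma$ be the group of germs generated by these maps. The slopes of its elements form a subgroup of $\mathbb R^*$ containing an interval of negative numbers. So every nonzero slope occurs.

For a germ $f=a_1x+a_2x^2+a_3x^3+\cdots$, put $\mathcal N(f)=a_2/a_1$ and $\mathcal S(f)=a_3/a_1-(a_2/a_1)^2$. The latter is one sixth of the Schwarzian derivative at $0$. We have
$$\mathcal N(f\circ g)=\mathcal N(f)g'(0)+\mathcal N(g),\qquad \mathcal S(f\circ g)=\mathcal S(f)g'(0)^2+\mathcal S(g). \tag{6}$$
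By (5),
$$\mathcal N(\phi_\kappa)=\frac{e^2}{\lambda Q},\qquad \mathcal S(\phi_\kappa)=-\frac{e^3(1+\lambda/4)}{\lambda^2Q^2}.$$
As $\kappa\to\infty$, the rational functions $\mathcal N/(\lambda-1)$ and $\mathcal S/(\lambda^2-1)$ have exact orders $\kappa^{-2}$ and $\kappa^{-3}$. Both are therefore nonconstant.

Choose two generators $f_1,f_2$ at which both functions take different values. By (6), $f_1f_2$ and $f_2f_1$ differ in both $\mathcal N$ and $\mathcal S$. So $h=(f_1f_2)(f_2f_1)^{-1}$ has slope $1$, with $\mathcal N(h)\ne0$ and $\mathcal S(h)\ne0$. If $u\in\Gamma$ has slope $-1$, then (6) gives
$$h\circ u^{-1}hu=x+2\mathcal S(h)x^3+\cdots.$$

For $j\ge3$, the commutator of $x+ax^2+\cdots$ and $x+bx^j+\cdots$ is $x\pm(j-2)ab\,x^{j+1}+\cdots$. Hence for every $j\ge2$, $\Gamma$ contains a germ $x+cx^j+\cdots$ with $c\ne0$. Conjugation by a germ of slope $\mu$ multiplies $c$ by $\mu^{j-1}$, and inversion changes its sign. So every $c$ occurs, and we can match the coefficients of $g$ one at a time.

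For the algorithmic statement, let $\Gamma_L$ be the compact set of $k$-jets of words of length at most $L$. These sets exhaust the group of invertible $k$-jets. By Baire's theorem some $\Gamma_L$ has interior, so $\Gamma_{2L}$ is a neighbourhood of the identity. Hence the compact set
$$\mathcal K=\{\tfrac12\le|a_1|\le2,\ |a_2|,\dots,|a_k|\le1\}$$
lies in a fixed $\Gamma_{L_0}$.

Write $g(x)=2^s\tilde g(2^tx)$ with $\tilde g\in\mathcal K$, where the integers $s,t$ are polynomially bounded in the bit size of $g$. This expresses $g$ as a composition of polynomially many elements of $\mathcal K$. Finding a word for each one means solving a semialgebraic system with a bounded number of variables and bounded degree. That takes polynomial time and yields algebraic numbers of bounded degree [BPR]. ∎

We realize a word of length $L\ge1$ on a boundary edge $t_0t_1$ as follows. Attach a zigzag of equal disks $t_2,\dots,t_L$, each tangent to the previous two. The new boundary path $t_0,t_2,t_4,\dots,t_5,t_3,t_1$ has $L$ edges. Put the links of the word on these edges in order.

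We call the result a *wire*. All the $t_j$ remain boundary disks, so they carry no angle equations. The radius of $t_0$ determines all radii in the wire. Near the original packing, the only relation imposed is $\xi_{t_1}=g(\xi_{t_0})$, where $g$ is the composition given by the word.

## 5. Proof of Theorem 2

A hexagonal patch spreads the inputs along its top row. A layer of smaller disks then accumulates contributions from that row, and wires control the accumulation. For a function $f$ of $x$, write $\dot f$ for its linear part.

Make a list $\ell_1,\dots,\ell_N$ of linear forms, consisting of $m$ groups. Group $a$ contains all forms $\beta\cdot x$ with $\beta\in\mathbb Z_{\ge0}^d$ and $\sum\beta_j=k$, followed by the linear part of $F_a$. Put
$$\ell_0=0,\qquad i_t=t(d+1),\qquad H=i_N.$$
By Lagrange interpolation on a simplex grid, no nonzero form of degree $j\le k$ vanishes at all these $\beta$. By duality, the powers $(\beta\cdot x)^j$ span the forms of degree $j$.

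**Step 1: the hexagonal patch.** Let $(i,j)$ denote the unit disk centred at $(2i+j,\sqrt3j)$. Take the trapezoid
$$-1\le j\le d,\qquad 0\le i\le H+1+d-j.$$
Pin rows $-1$ and $0$. The inputs are $(0,1),\dots,(0,d)$.

The angle equation at an interior disk $(i,j)$ determines the radius of $(i,j+1)$ from those of $(i-1,j+1)$ and rows $j$ and $j-1$. Proceeding row by row, we see that the inputs determine the patch and are locally unconstrained.

The linearized equation says that $\dot\xi$ at an interior disk is the mean of its six neighbouring values. Writing $\dot\xi_{(i,j)}=(-1)^iP_j(i)$, it becomes
$$P_{j+1}(i)-P_{j+1}(i-1)=6P_j(i)+P_j(i-1)+P_j(i+1)+P_{j-1}(i+1)-P_{j-1}(i).$$
Suppose $x_s$ is the first nonzero coordinate of $x$. By induction, $P_j=0$ for $j<s$, and $P_j$ is a polynomial of degree exactly $j-s$ for $j\ge s$. A similar polynomial structure on $\mathbb Z^2$ is used in [BLMS].

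**Step 2: the upper layer.** The top row consists of $v_i=(i,d)$ for $0\le i\le H+1$. Define $\rho\approx0.369$ by
$$2\alpha(1;1,\rho)+3\alpha(1;\rho,\rho)=\pi.$$
For $0\le i\le H$, put a disk $s_i$ of radius $\rho$ on top of the edge $v_iv_{i+1}$, and pin $s_0$. For $1\le i\le H$, add disks $y_i,y_i'$ of radius $\rho$ so that $s_{i-1},y_i,y_i',s_i$ are consecutive neighbours of $v_i$. This makes $v_i$ an interior disk.

On each edge $s_{i-1}y_i$ put one fixed link with rational parameter and slope $\lambda_0$. On each horizontal edge $y_iy_i'$ put a wire, rising to the right at $60^\circ$, whose function $g_i$ will be chosen below.

Without the links, this packing is embedded, with gaps bounded below by an absolute constant. Indeed, the wire disks lie in horizontal rows $\sqrt3\rho$ apart. Centres in different wires differ horizontally by at least $2-2\rho>2\rho$ in the same row, and by at least $2-3\rho>\rho$ in consecutive rows. The rows above the $y_i$ are more than $2\rho$ higher than the centres of the $s_i$.

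Put
$$\gamma=\frac{2\,\partial_y\alpha(1;\rho,\rho)}{\partial_y\alpha(1;\rho,\rho)+\partial_y\alpha(1;\rho,1)}.$$
By (1), $\partial_y\alpha$ increases with $z$, so $0<\gamma<1$. Fix the interval $I$ of link parameters so far out that the packing with links is embedded and $\gamma|\lambda_0|<1$.

The radius of $s_{i-1}$ determines those of $y_i$ and $y_i'$. The angle equation at $v_i$ then determines the radius of $s_i$. Every equation has now been used exactly once, and each is strictly monotone, with nonzero derivative, in the unknown it determines. This remains true if the pinned radii are varied. So (i) holds, and it still holds after we add a collar.

The output $o_a$ is $s_{i_t}$, where $t$ is the last index of group $a$.

**Step 3: linear terms.** Let $\sigma_i=\xi_{s_i}$. The linearized angle equation at $v_i$ is
$$\dot\sigma_i+\dot\sigma_{i-1}+\gamma(\dot\xi_{y_i}+\dot\xi_{y_i'})=G_i. \tag{7}$$
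Here $G_i=(-1)^iP(i)$, and for certain positive constants $b_0,b_1,b_2$,
$$P(i)=b_0P_d(i)+b_1\big(P_d(i-1)+P_d(i+1)\big)+b_2\big(P_{d-1}(i+1)-P_{d-1}(i)\big).$$
By Step 1, $P$ has degree exactly $d-s$. So $x\mapsto P$ is an isomorphism onto the polynomials of degree less than $d$. Consequently, any $d$ consecutive $G_i$ form a basis of the linear forms in $x$, and
$$\sum_{j=0}^d\binom djG_{i+j}=0. \tag{8}$$

Equation (7) can be written as
$$\dot\sigma_i=\mu_i\dot\sigma_{i-1}+G_i,\qquad \mu_i=-1-\gamma\lambda_0\big(1+g_i'(0)\big).$$
The forbidden value $g_i'(0)=0$ gives $\mu_i<0$. Hence every positive $\mu_i$ is available. Given positive weights $w_0=1,w_1,\dots,w_H$, choose $\mu_i=w_{i-1}/w_i$. Then
$$w_i\dot\sigma_i=\sum_{1\le j\le i}w_jG_j.$$

For $1\le t\le N$, put $i=i_{t-1}+1$ and expand
$$\ell_t-\ell_{t-1}=\sum_{j=0}^{d-1}\varepsilon_jG_{i+j}.$$
The forms $G_i$ are proportional to $\Omega$. Choose $\Omega$ so large that all these coefficients satisfy $|\varepsilon_j|<1$. Set $w_{i+j}=\binom dj+\varepsilon_j$ for $j<d$, and $w_{i+d}=1$. These weights are positive, and (8) gives
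$$\dot\sigma_{i_t}=\ell_t\qquad(1\le t\le N).$$
In particular, all outputs have the correct linear parts.

**Step 4: higher terms.** Suppose the outputs are correct below degree $j$, where $2\le j\le k$. For $t<N$, add $c$ to the $j$th coefficient of $g_{i_t+1}$. This leaves $\sigma_i$ unchanged for $i\le i_t$. For $i>i_t$, it changes $\sigma_i$ by
$$-c\,\gamma\lambda_0^{\,j}\,\frac{w_{i_t+1}}{w_i}\,\ell_t^{\,j}+O(|x|^{j+1}).$$
The effects of several such changes add in degree $j$.

The powers $(\beta\cdot x)^j$ span all forms of degree $j$. Using the corresponding indices $t$ of group $a$, we can therefore give $o_a$ any degree-$j$ part, without affecting lower degrees or earlier outputs. Do this for $a=1,\dots,m$, and then pass to degree $j+1$. Lemma 7 supplies wires with the resulting $k$-jets. Adding a collar completes the proof of (ii).

**Step 5: running time.** Fix $k$ and let the $F_a$ be rational. Then $H$ is polynomially bounded. Apart from the $g_i$, only finitely many kinds of local equation occur, and their Taylor coefficients lie in a fixed real number field.

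Step 3 is linear algebra over this field. In round $j$ of Step 4, the degree-$j$ coefficients of the deviations and of the $g_i$ solve a linear system of polynomial size. Its entries are polynomials of bounded degree in the results of earlier rounds. There are only $k$ rounds, so all bit sizes remain polynomial.

Lemma 7 then builds the wires in polynomial time. Since $I$ is compact, all radii and gaps are bounded below. So the collar has linear size, and each of its radii solves an algebraic equation of bounded degree involving boundedly many old radii. ∎

## 6. Proof of Theorem 3

We use a standard consequence of singly exponential quantifier elimination [BPR, Chapter 14] and Cauchy's root bound.

**Gap principle.** If a subset of $\mathbb R$ is defined by an existential formula of length $\ell$ and misses some interval $(0,\varepsilon)$, then it misses $(0,2^{-2^L}]$, where $L$ is a fixed polynomial in $\ell$.

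Combining this bound with repeated squaring is a standard technique; see [S].

### Membership

The admissible packings have an existential description of polynomial length. Use the centres as variables, and require tangency and positive orientation of all faces. At each interior vertex, also require that the direction to its first neighbour lies in only two of the closed face angles at that vertex. This forces the angle sum to be $2\pi$.

Failure of global rigidity and failure of second-order rigidity are now existential statements. By the gap principle, $p$ is not rigid if and only if some admissible radius vector has squared distance in $(0,2^{-2^L}]$ from that of $p$. Repeated squaring expresses this in polynomial length.

### Hardness of second-order rigidity

It is $\exists\mathbb R$-complete to decide whether given integer quadratic polynomials have a common zero in the unit ball [S]. Homogenize with a variable $x_0$, and add the equation $x_0^2=|x|^2+w^2$ with a new variable $w$. This shows that the following problem is $\forall\mathbb R$-hard:

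> $(*)$ Given integer quadratic forms $q_1,\dots,q_m$, is $0$ their only common real zero?

Apply Theorem 2 to these forms with $k=2$, and pin the outputs. A common zero $u\ne0$ gives a $2$-flex with $z_1\neq0$, by truncating the curve $x=tu$.

Conversely, take a $2$-flex with $z_1\ne0$. The tangency equations have independent gradients [CGT], so the flex is the $2$-jet of a curve of packings. Along this curve the pinned radii change by $O(t^3)$. By (i), $x=tu+O(t^2)$ with $u\ne0$. By (ii), $q_a(u)=0$ for all $a$.

So the packing is second-order rigid exactly when $(*)$ holds.

### Hardness of local and global rigidity

We first make $(*)$ insensitive to higher-order errors.

**Lemma 8.** From an instance of $(*)$ one can compute in polynomial time a rational quartic form $F$ that is positive definite if $(*)$ holds and takes both signs otherwise.

*Proof.* Let $G=\sum q_a^2$. By the gap principle, we can choose a polynomially bounded $L\ge1$ such that $(*)$ implies $G(x)\ge2^{-2^L}|x|^4$. Put
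$$F=G(x)+\Big(|x|^2+\sum_{j=1}^Ly_j^2-y_0^2\Big)^2+\sum_{j=1}^L(4y_0y_j-y_{j-1}^2)^2-\tfrac14y_L^4.$$
This form is positive when $y_0$ is the only nonzero variable.

Suppose $G$ has a nonzero zero $x$. Take $y_0=1$ and $y_j=y_{j-1}^2/4$, and scale $x$ so that the second term vanishes. Then $F<0$.

Now assume $(*)$, and suppose $F\le0$ at a nonzero point. Put $\eta=|y_L|$. Each bracket has absolute value at most $\eta^2/2$, so
$$|x|^2+\sum_{1\le j<L}y_j^2+\eta^2/2\le y_0^2.$$
Thus $y_0\neq0$, and we may scale so that $y_0=1$. Then $\eta\le\sqrt2$, $|y_j|\le1$ for $j<L$, and $4|y_j|\le y_{j-1}^2+\eta$ for $1\le j\le L$.

If $|y_j|\ge\eta$, it follows that $3|y_j|\le y_{j-1}^2\le|y_{j-1}|$. By downward induction from $j=L$, we get $|y_j|\le y_{j-1}^2/3$ for all $j\ge1$. Hence $\eta\le3^{1-2^L}$ and $|x|^2\ge1-\frac18-\frac1{18}>\frac12$. Therefore
$$2^{-2^L}\le4G(x)\le\eta^4\le3^{4-4\cdot2^L},$$
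which is false for $L\ge1$. ∎

Let $F$ have $D$ variables. Carry out the construction of §5, without the collar, with $k=4$, $d=3D$ and the single polynomial $F(u)$, where $u=(x_3,x_6,\dots,x_{3D})$. Pin the output. For each $j=3,6,\dots,3D$:

- pin the input $(0,j-2)$;
- add the lattice disk $e_j=(-1,j)$;
- make the face $\big((0,j),(0,j-1),e_j\big)$ a squarer with input $(0,j)$ and output $e_j$.

Call this packing $p^*$. By Lemma 6, $x_{j-1}$ is locally an analytic function of $x_j$. So the admissible packings near $p^*$ correspond to the zeros of an analytic function $F(u)+O(|u|^5)$.

If $(*)$ fails, this function takes both signs on every small sphere, so it has zeros arbitrarily close to $0$.

If $(*)$ holds, its zero at $0$ is isolated. The inputs determine the packing globally, so $0$ is isolated among the input vectors of *all* admissible packings. The gap principle gives a polynomially bounded $L'$ such that every admissible packing other than $p^*$ satisfies
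$$\sum_{j=1}^d\xi_{(0,j)}^2>2^{-2^{L'}}. \tag{9}$$

To the left of each $e_j$, in lattice rows $j$ and $j+1$, attach a squaring strip of length $M$ whose last disk $a_M$ is $e_j$. The strips are disjoint and create no other contacts. Fill the $120^\circ$ gap at $e_j$ between $(0,j)$ and $(-2,j+1)$ with a fixed number of small equal pinned petals. This makes the union an embedded triangulated packing, and the petals add no angle equation. Finally add a collar, and call the result $\hat p$.

By (3) and (4), a polynomially bounded $M$ ensures that every packing admissible for $\hat p$ violates (9). If $(*)$ holds, such a packing must restrict to $p^*$. Then every $\xi_{e_j}$ is $0$, and Lemmas 6 and 5 fix all remaining radii. So $\hat p$ is globally rigid.

If $(*)$ fails, there are admissible packings distinct from $p^*$ and converging to it. They have $\xi_{e_j}\ge0$. A squaring strip realizes every small nonnegative output by a small deformation, so these packings extend to admissible packings converging to $\hat p$. So $\hat p$ is not rigid.

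This one reduction proves hardness of both rigidity and global rigidity. ∎

## 7. Proof of Theorem 4

### The radius ratio

Let $T_0$ be the triangulated disk with two interior vertices $v,w$, whose neighbour cycles are
$$(w,a,c_1,c_2,c_3,b)\quad\text{and}\quad(v,b,e_4,e_3,e_2,e_1,a).$$
We use the same letters for the radii.

Set $w=c_1=c_2=c_3=1$ and make the $e_i$ equal. For $(a,b)$ near $(1,1)$, the two angle equations determine $v$ and $e_i$. Call this packing $p(a,b)$. At $(1,1)$ we have $v=1$ and $e_i=\eta_*\approx0.63$. This packing is embedded: each of the two flowers is embedded, and the line through the centres of $a,b$ separates the $c_i$ from the $e_i$. Hence so are all nearby packings.

Choose $a_0<b_0<1$ close to $1$. In $p_0=p(a_0,b_0)$, write $v=\nu<1$ and $e_i=\eta<1$. Define the increasing functions
$$g(s)=2\alpha(\nu;1,s),\qquad f(s)=\alpha(1;\nu,s)+\alpha(1;\eta,s),$$
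and write $f=h\circ g$. In the limiting case $\nu=1$, $\eta=\eta_*$, formula (1) gives
$$h(t)=t/2+2\arcsin\big(c\sin(t/4)\big),\qquad c^2=\frac{2\eta_*}{1+\eta_*}<1.$$
This function has $h''<0$. By continuity, if $a_0,b_0$ are close enough to $1$, then
$$h'(g(a_0))>h'(g(b_0)). \tag{10}$$

Let $E_0=\{we_1,we_2,we_3,we_4,vc_2,ac_1\}$. For $ij\in E_0$, let $K_{ij}$ be the value of $1/r_i+1/r_j$ at $p_0$. On all packings of $T_0$ define the scale-invariant function
$$\Phi=r_{\max}\cdot\max_{ij\in E_0}\frac{1/r_i+1/r_j}{K_{ij}}.$$
Then $\Phi(p_0)=1$.

*Up to scaling, $p_0$ is a strict local minimum of $\Phi$.* Take a nearby packing with $r_{\max}=1$ and $\Phi\le1$. Since $w,c_1,c_2\le1$, we have $e_i\ge\eta$, $v\ge\nu$ and $a\ge a_0$. Monotonicity of the angle sums at $v$ and $w$ gives
$$g(a)+g(b)\ge g(a_0)+g(b_0),\qquad f(a)+f(b)\le f(a_0)+f(b_0). \tag{11}$$
With $\delta=g(a)-g(a_0)\ge0$, this implies
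$$h(g(a_0)+\delta)+h(g(b_0)-\delta)\le h(g(a_0))+h(g(b_0)).$$
Since $\delta$ is small, (10) forces $\delta=0$. So $a=a_0$, and then (11) gives $b=b_0$. Equality now holds in (11), and strict monotonicity fixes all the other radii.

*It is not a global minimum.* For small $\delta>0$, choose $a,b$ with $g(a)=g(b_0)+\delta$ and $g(b)=g(a_0)-\delta$. Then $a_0<a<1$, and $p(a,b)$ has $v=\nu$. By (10), $f(a)+f(b)<f(a_0)+f(b_0)$, so $e_i>\eta$. Increasing $b$ very slightly gives $v>\nu$ while keeping $e_i>\eta$. The resulting packing $p_1$ has $\Phi(p_1)<1$.

Now assign to the six edges of $E_0$ six distinct faces containing them. In the face assigned to $ij$, insert a chain of $\lfloor N/\sqrt{K_{ij}}\rfloor$ disks tangent to $i$ and $j$. The new triangulation is simple and has the same space of packings as $T_0$. By (2), its radius ratio $q_N$ satisfies
$$\frac1{N^2q_N}\longrightarrow\Phi$$
uniformly on compact sets as $N\to\infty$.

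Take a small closed ball about $p_0$ in the space of packings modulo scaling. For large $N$, the maximum of $q_N$ on this ball is attained in its interior and is smaller than $q_N(p_1)$. It is therefore a local maximum that is not global.

### The radius sum

Take a central disk $o$ with seven neighbours $a,c_1,c_2,b,c_3,c_4,c_5$. Give $o$ and the $c_i$ radius $1$, and give $a,b$ radius $\sqrt2-1$. The angles at $o$ are four of $45^\circ$ and three of $60^\circ$, so this is a good packing. It has seven boundary disks and six unit disks. The six unit radii, together with $r_a$, are local coordinates.

We insert disks into its faces to make it a local maximum of the radius sum. We use the classical fact that the radii in the Apollonian packing of an interstice have infinite sum [M].

First keep the six unit radii fixed. Let $2\beta$ be the angle at $o$ in the face $(o,c_1,a)$, so that initially $\beta=\pi/8$. The angle at $o$ in the face $(o,c_2,b)$ is then $2(\pi/4-\beta)$.

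Invert in the unit circle centred at the point of tangency of $o$ and $c_1$. These two disks become the half-planes $|X|\ge\frac12$. The disk $a$ becomes the disk of radius $\frac12$ centred at $(0,\tau)$, where $\tau=\frac12\cot\beta$. So each Apollonian disk of the face becomes a disk with some radius $s\le\frac12$ and centre $(X,Y+\tau)$, where $s,X,Y$ do not depend on $\beta$. Its actual radius $R(\beta)$ satisfies
$$R=\frac{s}{(Y+\tau)^2+X^2-s^2},\qquad \frac{R''}{R}=-\frac{2\tau''}{Y}+O(Y^{-2})\quad(Y\to\infty).$$
Since $\tau''>0$, there are an integer $Y_0$ and an $\varepsilon>0$ such that $R''\le-\varepsilon R$ at $\beta=\pi/8$ whenever $Y_0\le Y\le Y_0+1$.

Insert a chain of $Y_0+1$ disks tangent to $o$ and $c_1$. Its last two disks and $o$ bound an interstice lying in this range of $Y$. Insert finitely many generations of the Apollonian packing there. Let $U(\beta)$ be $r_a$ plus the sum of all the inserted radii. By divergence, enough generations give $U''(\pi/8)<0$.

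Make the same insertion in the face $(o,c_2,b)$. With the six unit radii fixed, the total radius is a constant plus $U(\beta)+U(\pi/4-\beta)$. It has a strict local maximum at $\pi/8$.

Finally, insert many full Apollonian generations in each of the three equilateral faces. The inserted sum $\Sigma$ in such a face is a symmetric function of its three radii, homogeneous of degree one. At the unit radii, each of its partial derivatives equals $\Sigma/3$, which can be made arbitrarily large. These faces involve all six unit disks and do not involve $r_a$. So we can make the total radius strictly increasing in each of the six coordinates near our packing.

Given a nearby packing with all radii at most $1$, raise those six radii to $1$ and then move $\beta$ to $\pi/8$. Neither step decreases the sum. Our packing is therefore a local maximum, with six unit disks and seven boundary disks. ∎
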